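\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\ran}{r_{\mathrm{an}}}
\newcommand{\ld}{\underline{d}}
\newcommand{\ud}{\overline{d}}

\title{Large ranks and extreme Chebyshev bias: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli proved, under hypotheses on the zeros of $L(E,s)$, that elliptic curves over $\Q$ of large analytic rank exist if and only if extremely biased elliptic curve prime number races exist. We give a short proof of both implications under the same hypotheses. It uses no truncated explicit formula, no symmetric square $L$-function, no prime number theorem, and no limiting distribution for the race. The direct implication comes from the Hadamard product, the count of zeros and a single mean-square estimate.
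\end{abstract}
\maketitle

\section{Introduction}

Fix an elliptic curve $E$ over $\Q$ of conductor $N_E$. At a prime of good reduction put $a_p(E)=p+1-\#E(\F_p)$. At the other primes let $a_p(E)$ be $1$, $-1$ or $0$ according as the reduction is split multiplicative, nonsplit multiplicative or additive. By the modularity theorem \cite{Wi,TW,BCDT}, the product
$$L(E,s)=\prod_{p\mid N_E}\bigl(1-a_p(E)p^{-s}\bigr)^{-1}\prod_{p\nmid N_E}\bigl(1-a_p(E)p^{-s}+p^{1-2s}\bigr)^{-1}$$
continues to an entire function. Its order at $s=1$ is the analytic rank $\ran(E)$. Ulmer \cite{Ul} and Farmer, Gonek and Hughes \cite{FGH} made different predictions for the largest ranks in terms of the conductor, and Fiorilli \cite{Fi} singled out a common consequence of them. (For a heuristic that predicts bounded ranks instead, see \cite{PPVW}.)

\begin{conjecture}\label{conj}
There is a sequence of elliptic curves over $\Q$ along which $N_E\to\infty$ and $\ran(E)/\sqrt{\log N_E}\to\infty$.
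\end{conjecture}

The rank shows itself in a prime number race. Rubinstein and Sarnak \cite{RS} had measured Chebyshev's bias in arithmetic progressions by logarithmic densities. Mazur \cite{Ma} observed a similar bias in the signs of the $a_p(E)$, and Sarnak \cite{Sa} explained it conditionally, introducing along the way the sum
$$S(t):=-\sum_{p\le t}\frac{a_p(E)}{\sqrt p}.$$
We write $\underline\delta(E)$ and $\overline\delta(E)$ for the lower and upper limits, as $X\to\infty$, of
$$\frac1{\log X}\int_{\substack{2\le t\le X\\ S(t)\ge0}}\frac{dt}t .$$
The main theorem of \cite{Fi} has two hypotheses besides Conjecture \ref{conj}.

\medskip
\noindent\textbf{Hypothesis ECRH.} \emph{Every $L(E,s)$ satisfies the Riemann Hypothesis: its non-trivial zeros lie on $\Re(s)=1$.}

\smallskip
\noindent\textbf{Hypothesis BM.} \emph{The multiplicities of the non-real zeros of $L(E,s)$ are bounded by a constant $C$ independent of $E$.}

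\begin{theorem}[Large rank $\Rightarrow$ extreme bias; Fiorilli]\label{main}
If ECRH, BM and Conjecture \ref{conj} hold, then for each $\epsilon>0$ some elliptic curve $E$ over $\Q$ satisfies
$$1-\epsilon<\underline\delta(E)\le\overline\delta(E)<1 .$$
\end{theorem}

As in \cite{Fi}, ECRH and BM are needed only along the sequence in Conjecture \ref{conj}. The converse rests on a different hypothesis. Let $\beta_E$ be the supremum of the real parts of the zeros of $L(E,s)$.

\medskip
\noindent\textbf{Hypothesis LI(E).} \emph{The line $\Re(s)=\beta_E$ contains a zero of $L(E,s)$. The non-negative ordinates of the zeros on this line other than $s=1$, listed with multiplicity, are linearly independent over $\Q$.}

\begin{theorem}[Extreme bias $\Rightarrow$ large rank; Fiorilli]\label{converse}
Let $E_n$ be elliptic curves over $\Q$ satisfying LI($E_n$), with $N_{E_n}\to\infty$ and $\overline\delta(E_n)\to1$. Then $\ran(E_n)/\sqrt{\log N_{E_n}}\to\infty$, so Conjecture \ref{conj} is true.
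\end{theorem}

\begin{theorem}[Bias $\Rightarrow$ Riemann Hypothesis; Fiorilli]\label{rh}
If LI(E) holds and the Riemann Hypothesis fails for $L(E,s)$, then $\underline\delta(E)=\overline\delta(E)=\frac12$.
\end{theorem}

The purpose of this paper is to prove these three theorems more simply. Fiorilli's proof of Theorem \ref{main} starts from a truncated explicit formula and evaluates the contribution of prime squares by a Tauberian argument for $L(\operatorname{Sym}^2E,s)$. It then takes a limiting distribution from Akbary, Ng and Shahabi \cite{ANS}, and identifies its moments through an exponential bound on its tails. For the inequality $\overline\delta(E)<1$ it refers to the method by which \cite{RS} bounds such tails from below. Parseval's identity, as in \cite{ANS}, shortens the computation of the variance. Devin \cite{De} extended the argument, including the lower bound for the tails, to general $L$-functions; her proof follows the same route.

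We make three changes.
\begin{enumerate}
\item Prime squares are only bounded, not evaluated. They move the normalized race by $O(1)$, and no step of the proof is sensitive to such a shift.
\item The explicit formula is needed only in mean square. In that form it is the Hadamard product read as a Laplace transform, so there is nothing to truncate. Densities are then bounded directly, without a limiting distribution.
\item The inequality $\overline\delta(E)<1$ follows from one short average of the race and the Cauchy--Schwarz inequality. No tail estimate is required.
\end{enumerate}
What we give up is the value $2\ran(E)-1$ of the mean of the race and the description of its distribution. Neither occurs in the theorems.

The individual tools are old. Comparing the rank with the standard deviation through Chebyshev's inequality, and using symmetry and a Gaussian approximation for the converse, are ideas of \cite{Fi}, which builds on \cite{RS,Sa}. The double sum in Lemma \ref{convergence} is of the kind introduced by Cram\'er \cite{Cr}; for mean-square almost periodicity of such error terms see Kaczorowski and Ramar\'e \cite{KR} and \cite{ANS}. Passing from a Hadamard product to an explicit formula by the Laplace transform is a known device, treated for distributions in \cite{MP}. The average in Lemma \ref{negative} comes from the proof of Littlewood's oscillation theorem \cite{Li} (see \cite[\S15.2]{MV}), and Kaczorowski \cite{Ka} used almost periodicity to obtain positive densities in prime races. Hayani \cite{Ha} has applied Markov's inequality directly to a differently weighted race.

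\section{Proof of the direct implication (Theorem \ref{main})}\label{direct}

Here is the plan. A sum $g$ over the zeros converges in mean square (Lemma \ref{convergence}) and stays within a bounded distance of the normalized race (Lemma \ref{explicit}). Under ECRH and BM it has mean $2\ran(E)$ and variance $O(\log N_E)$, which gives the lower bound (Lemma \ref{positive}). Its short averages are very negative at bounded intervals, which gives the upper bound (Lemma \ref{negative}). The first two lemmas will be used again for the converse.

Write $r=\ran(E)$ and $L(s)=L(E,s+\frac12)$. Implied constants are absolute unless they carry a subscript. We use the following standard facts; see \cite[Chapter 5]{IK}.

By Hasse's bound, for $\Re(s)>1$ we have
$$-\frac{L'}{L}(s)=\sum_{n\ge1}\frac{\Lambda_E(n)}{n^s},\qquad \Lambda_E(p)=\frac{a_p(E)}{\sqrt p}\log p,\qquad |\Lambda_E(n)|\le2\Lambda(n).$$
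The function $L$ is entire of order one. It has simple trivial zeros at $-\frac12,-\frac32,\dots$. Its other zeros $\rho$ lie in $0\le\Re(s)\le1$ and are symmetric under $s\mapsto\bar s$ and $s\mapsto1-s$. We put $\gamma=\Im(\rho)$, and always count zeros with multiplicity. The Riemann--von Mangoldt formula \cite[Theorem 5.8]{IK} states that, for $T\ge1$,
\begin{equation}\label{count}
\#\{\rho:|\gamma|\le T\}=\frac T\pi\log\frac{N_ET^2}{(2\pi e)^2}+O\bigl(\log(N_E(T+2))\bigr).
\end{equation}
Set $\Theta=\sup\Re(\rho)=\beta_E-\frac12\in[\frac12,1]$, so that the Riemann Hypothesis for $L(E,s)$ reads $\Theta=\frac12$. Throughout the paper either this hypothesis or LI(E) is in force. Each excludes a zero of $L$ at $1$ (under LI(E) it would give the ordinate $0$), and therefore $L(0)\ne0$.

Define, for $y\ge0$ and $T\ge1$, the real-valued functions
$$f(y):=ye^{-\Theta y}S(e^y),\qquad g_T(y):=\sum_{|\gamma|\le T}\frac{e^{(\rho-\Theta)y}}\rho .$$
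For $A\subset[0,\infty)$ let $\ld(A)$ and $\ud(A)$ be the lower and upper limits of $\meas(A\cap[0,Y])/Y$ as $Y\to\infty$. Then
$$1-\underline\delta(E)=\ud\{f<0\},\qquad 1-\overline\delta(E)=\ld\{f<0\}.$$

\begin{lemma}\label{convergence}
There are a real function $g$ on $[0,\infty)$ and numbers $\varepsilon_T$, tending to $0$ as $T\to\infty$, such that
$$\int_0^Y|g-g_T|^2\,dy\le\varepsilon_TY\qquad(T,Y\ge1).$$
In particular $\int_0^Yg^2\,dy\ll_EY$ for $Y\ge1$.
\end{lemma}

\begin{proof}
If $\Re(w)\le0$ and $Y\ge1$, then $\bigl|\frac1Y\int_0^Ye^{wy}dy\bigr|\le\min(1,2/|w|)\le3/(1+|\Im(w)|)$. Expanding the square, we get for $U>T$
$$\frac1Y\int_0^Y|g_U-g_T|^2\,dy\le\varepsilon_T:=\sum_{|\gamma|,|\gamma'|>T}\frac3{|\rho|\,|\rho'|\,(1+|\gamma-\gamma'|)}.$$
By \eqref{count} there are $\ll_E\log 2n\ll n^{1/4}$ zeros with $n-1\le|\gamma|<n$, and they satisfy $|\rho|\gg_En$. So the double sum taken over all pairs of zeros is
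$$\ll_E\sum_{n\ge1}\sum_{k\ge0}\frac1{n^{3/4}(n+k)^{3/4}(k+1)}\le\sum_{n\ge1}\sum_{k\ge0}\frac1{n^{5/4}(k+1)^{5/4}}<\infty .$$
Hence $\varepsilon_T\to0$, and $g_T$ converges in every $L^2(0,Y)$. Call the limit $g$ and let $U\to\infty$. The last assertion holds because $g_1$ is bounded.
\end{proof}

\begin{lemma}\label{explicit}
After changing $g$ on a null set, we have $|f(y)-g(y)|\le c$ for all $y\ge y_0(E)$, where $c$ is an absolute constant. If $\Theta>\frac12$, then moreover $f(y)-g(y)\to0$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Let $\psi(y)=-\sum_{n\le e^y}\Lambda_E(n)$. Hadamard's theorem gives $L(s)=L(0)e^{bs}\prod_\omega(1-s/\omega)e^{s/\omega}$ for some constant $b$, where $\omega$ runs over all the zeros, trivial or not. Thus for $s\ge2$,
$$\int_0^\infty\psi(y)e^{-sy}\,dy=\frac1s\,\frac{L'}L(s)=\frac bs+\sum_\omega\frac1{\omega(s-\omega)} .$$
The term indexed by $\omega$ is the Laplace transform of $e^{\omega y}/\omega$. We may sum under the integral sign. For the trivial zeros this is monotone convergence. For the others it holds because $s-\Theta\ge1$ and, by Lemma \ref{convergence} and Cauchy--Schwarz,
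$$\int_0^\infty|g-g_T|e^{-y}\,dy=\int_0^\infty e^{-Y}\int_0^Y|g-g_T|\,dy\,dY\le2\sqrt{\varepsilon_T}.$$
Since a function is determined almost everywhere by its Laplace transform,
$$\psi(y)=e^{\Theta y}g(y)+b-\sum_{k\ge0}\frac{e^{-(k+1/2)y}}{k+1/2}$$
for almost all $y>0$. We change $g$ so that this holds for all $y>0$.

Now let $\vartheta(y)=-\sum_{p\le e^y}\Lambda_E(p)$. Chebyshev's bound $\sum_{p^k\le x,\,k\ge2}\log p\ll\sqrt x$ gives
$$\vartheta(y)=e^{\Theta y}g(y)+O(e^{y/2})+O_E(1)\qquad(y\ge\log2).$$
In particular $\int_0^ye^{-2\Theta u}\vartheta(u)^2du\ll_Ey$ for $y\ge1$. By partial summation and Cauchy--Schwarz,
$$S(e^y)-\frac{\vartheta(y)}y=\int_{\log2}^y\frac{\vartheta(u)}{u^2}\,du\ll_Ey^{1/2}\Bigl(\int_{\log2}^y\frac{e^{2\Theta u}}{u^4}\,du\Bigr)^{1/2}\ll y^{-3/2}e^{\Theta y}.$$
Therefore $f(y)=g(y)+O(e^{(1/2-\Theta)y})+O_E(y^{-1/2})$, which proves both claims.
\end{proof}

\begin{lemma}\label{positive}
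Suppose that $\Theta=\frac12$, that the non-real zeros have multiplicity at most $C$, and that $2r>c$. Then
$$1-\underline\delta(E)\ll\frac{C\log N_E}{(2r-c)^2}.$$
\end{lemma}

\begin{proof}
We have $g_T(y)-2r=\sum_{0<|\gamma|\le T}e^{i\gamma y}/\rho$, and exponentials with distinct frequencies are orthogonal in the mean. So, by \eqref{count}, the mean square of $g_T-2r$ is at most
$$C\sum_\rho\frac1{\frac14+\gamma^2}\ll C\log N_E .$$
Letting $T\to\infty$ in Lemma \ref{convergence}, we obtain
$$\limsup_{Y\to\infty}\frac1Y\int_0^Y(g-2r)^2\,dy\ll C\log N_E .$$
If $y\ge y_0(E)$ and $f(y)<0$, then $2r-g(y)>2r-c$ by Lemma \ref{explicit}. Chebyshev's inequality now gives the stated bound for $\ud\{f<0\}$.
\end{proof}

\begin{lemma}\label{negative}
If $\Theta=\frac12$, then $\overline\delta(E)<1$.
\end{lemma}

\begin{proof}
For $0<h\le1$ and $y\in\R$ put
$$Q_h(y):=2r+\sum_{\gamma\ne0}\frac{e^{i\gamma y}}\rho\cdot\frac{1-e^{-i\gamma h}}{i\gamma h}.$$
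The series converges absolutely, and Lemma \ref{convergence} shows that $Q_h(y)=\frac1h\int_{y-h}^yg(u)\,du$ for $y\ge h$. Pair each zero with its conjugate and use $1-\cos x\ge x^2/3$ for $|x|\le1$. This gives
$$Q_h(0)=2r+\sum_{\gamma\ne0}\frac1{\frac14+\gamma^2}\Bigl(\frac{\sin\gamma h}{2\gamma h}-\frac{1-\cos\gamma h}h\Bigr)\le O_E(1)-\frac h4\,\#\{\rho:1\le|\gamma|\le1/h\}.$$
By \eqref{count} the right side tends to $-\infty$ as $h\to0$. Fix $h$ with $Q_h(0)<-c-2$.

Next, there is an $\ell$ such that every interval of length $\ell$ contains a point $\tau$ with $Q_h(\tau)<-c-1$. This is Bohr's almost periodicity, and we recall the argument. By absolute convergence, the translates of $Q_h$ form a totally bounded set in the supremum norm. So there are $u_1,\dots,u_k$ such that each $u\in\R$ has an index $j$ with $\sup_y|Q_h(y+u)-Q_h(y+u_j)|<1$. Taking $y=-u_j$ shows that $\tau=u-u_j$ is such a point, and it lies within $\max_j|u_j|$ of $u$.

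If such a point $\tau$ is large, Lemma \ref{explicit} gives
$$\int_{\tau-h}^\tau f(y)\,dy\le h\bigl(Q_h(\tau)+c\bigr)<-h .$$
So $f^-:=\max(-f,0)$ has integral at least $h$ over every sufficiently distant interval of length $\ell+1$. Also $\int_0^Yf^2dy\ll_EY$ by Lemmas \ref{convergence} and \ref{explicit}. Hence, for large $Y$,
$$Y^2\ll_E\Bigl(\int_0^Yf^-\,dy\Bigr)^2\ll_EY\cdot\meas\{0\le y\le Y:f(y)<0\}$$
by Cauchy--Schwarz. Thus $\ld\{f<0\}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Along the sequence in Conjecture \ref{conj} we have $\underline\delta(E)\to1$ by Lemma \ref{positive}. Every curve in the sequence has $\overline\delta(E)<1$ by Lemma \ref{negative}.
\end{proof}

\section{Proof of the converse implication (Theorems \ref{converse} and \ref{rh})}

We now assume LI(E), and compare $g$ with finite sums of independent random variables. Put $\mu=2r$ if $\Theta=\frac12$, and $\mu=0$ otherwise. Let $R_T$ be the set of zeros with $\Re(\rho)=\Theta$ and $0<\gamma\le T$; they are all simple. Define the symmetric random variable
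$$X_T:=\sum_{\rho\in R_T}\frac2{|\rho|}\cos\theta_\rho ,$$
where the $\theta_\rho$ are independent and uniform on $[0,2\pi]$.

\begin{lemma}\label{compare}
Assume LI(E). For $u\in\R$, $\eta>0$ and either choice of sign,
$$\ld\{\pm(g-\mu)>u\}\ge\limsup_{T\to\infty}\Prob[X_T>u+\eta].$$
\end{lemma}

\begin{proof}
If $\Theta>\frac12$, then LI(E) forbids a real zero on the line $\Re(s)=\Theta$. Zeros to the left of that line contribute decaying terms to $g_T$. So in both cases, for fixed $T$ and $y\to\infty$,
$$g_T(y)-\mu=\sum_{\rho\in R_T}\frac2{|\rho|}\cos(\gamma y-\arg\rho)+o(1).$$
The ordinates here are linearly independent over $\Q$. By the Kronecker--Weyl theorem, the vector $(\gamma y)_{\rho\in R_T}$ is therefore equidistributed modulo $2\pi$. With the symmetry of $X_T$, this gives
$$\ld\{\pm(g_T-\mu)>u+\eta/2\}\ge\Prob[X_T>u+\eta].$$
Finally, $\ud\{|g-g_T|>\eta/2\}\le4\varepsilon_T/\eta^2$ by Lemma \ref{convergence}. Subtract and let $T\to\infty$.
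\end{proof}

\begin{proof}[Proof of Theorem \ref{rh}]
Here $\Theta>\frac12$, and LI(E) provides a zero $\rho_1$ lying in $R_T$ for all large $T$. Conditioning on the other angles gives
$$\Prob\bigl[|X_T|\le2\eta\bigr]\le w(\eta):=\sup_{a\in\R}\Prob\Bigl[\Bigl|\frac{2\cos\theta_{\rho_1}}{|\rho_1|}-a\Bigr|\le2\eta\Bigr].$$
As $\cos\theta_{\rho_1}$ has a continuous distribution function, $w(\eta)\to0$ when $\eta\to0$. By Lemma \ref{explicit}, Lemma \ref{compare} and symmetry,
$$\ld\{\pm f>0\}\ge\ld\{\pm g>\eta\}\ge\tfrac12\bigl(1-w(\eta)\bigr).$$
So the disjoint sets $\{f>0\}$ and $\{f<0\}$ both have lower density at least $\frac12$, and the theorem follows.
\end{proof}

Let $\Phi$ be the standard normal distribution function. We use the Berry--Esseen theorem \cite[\S XVI.5]{Fe} in the following form. If $X$ is a finite sum of independent variables of mean zero, each at most $4$ in absolute value, and $X$ has variance $\sigma^2>0$, then $\Prob[X\le u]=\Phi(u/\sigma)+O(1/\sigma)$ uniformly in $u$.

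\begin{proof}[Proof of Theorem \ref{converse}]
Let $E=E_n$, with $n$ so large that $\overline\delta(E)>\frac12$. Then $\Theta=\frac12$ by Theorem \ref{rh}, so the terms of $X_T$ are at most $4$ in absolute value. Its variance tends to $V:=\sum_{\gamma\ne0}|\rho|^{-2}$ as $T\to\infty$. By Lemmas \ref{explicit} and \ref{compare},
$$1-\overline\delta(E)\ge\ld\{g<-c\}\ge\limsup_{T\to\infty}\Prob[X_T>2r+c+1].$$
Hence
\begin{equation}\label{gauss}
\overline\delta(E)\le\Phi\Bigl(\frac{2r+c+1}{\sqrt V}\Bigr)+O\Bigl(\frac1{\sqrt V}\Bigr).
\end{equation}
By \eqref{count} there is an absolute $T_0$ such that at least $\log N_E$ zeros have $|\gamma|\le T_0$. Exactly $r$ of them are real, so $V\ge(\log N_E-r)/(\frac14+T_0^2)$.

Suppose that $r/\sqrt{\log N_E}$ stays bounded along a subsequence of the $E_n$. For large $n$ in this subsequence we have $V\gg\log N_E$. So the argument of $\Phi$ in \eqref{gauss} stays bounded while the error term tends to $0$. This contradicts $\overline\delta(E_n)\to1$.
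\end{proof}

\begin{remark}
Fiorilli also notes that a much smaller bias already forces the analytic ranks to be unbounded. This too follows from \eqref{gauss}. Replace $\overline\delta(E_n)\to1$ by the condition $(\overline\delta(E_n)-\frac12)\sqrt{\log N_{E_n}}\to\infty$. Then \eqref{gauss} still applies for large $n$, and along any subsequence of bounded rank it would give $\overline\delta(E_n)\le\frac12+O(1/\sqrt{\log N_{E_n}})$, with a constant depending on the bound for the rank. Hence $\ran(E_n)\to\infty$.
\end{remark}

\end{document}
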